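\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GIT}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\arraystretch}{1.25}

\title{Subregular curves from reflections of simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
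Laga and Romano classified the families of curves attached to subregular nilpotent
elements in stable gradings of simple Lie algebras. We give a short proof of their
classification by showing that the relevant gradings correspond to certain reflections
of the subregular surface singularity. One criterion then excludes the missing cases and
constructs the listed ones, with no computer calculations and no appeal to the
classification of stable gradings. We also correct one equation in the list.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Let $H$ be a simple adjoint group over an algebraically closed field $k$ of characteristic
zero. A $\mu_m$-action $\theta$ on $H$ grades its Lie algebra as
$\h=\bigoplus_{i\in\mathbb Z/m\mathbb Z}\h_i$, and $G=(H^\theta)^\circ$ acts on $V=\h_1$
with quotient $B=V\GIT G$. The action $\theta$ is \emph{stable} if some vector of $V$ has
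closed orbit and finite stabilizer. A nonzero nilpotent $e\in V$ lies in an
$\mathfrak{sl}_2$-triple $(e,h,f)$ that is \emph{normal}, meaning that $h\in\h_0$ and
$f\in\h_{-1}$. It therefore has a graded Slodowy slice
\[
X_e=(e+\z_\h(f))\cap V\longrightarrow B .
\]
Many families of curves whose Selmer groups have been counted are of this form, with $e$
subregular, that is, $\dim\z_\h(e)=\operatorname{rank}H+2$. Thorne \cite{Tho} determined
these families for $m=2$ and $H$ simply laced, and Romano and Thorne \cite{RT} treated
$m=3$ in type $E_8$. The complete classification is due to Laga and Romano
\cite[Theorem 1.1]{LR}.

Their proof, the only one known to us, has two halves. The first finds the possible
actions of $\mu_m$ on the subregular singularity, discards some of them using the
classification of stable gradings \cite{RLYG} and the results of \cite{Tho}, and then
applies equivariant deformation theory. The second shows that the remaining cases occur.
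Depending on the case, it uses real forms, explicit root vectors, Ohta's $ab$-diagrams, the
classification of trivectors in dimension nine, or calculations in \texttt{GAP}.

\subsection{Results}

We prove both halves of the classification by the same argument.

\begin{theorem}\label{thm:main}
Let $\theta$ be a stable $\mu_m$-action on $H$, and let $e\in V$ be a nonzero subregular
nilpotent for which $X_e\to B$ has relative dimension $1$. Then $(m,H,X_e\to B)$ is given
by a line of Table \ref{tab:curves}, and every line occurs. More precisely, the lines
belonging to $(m,H)$ are in bijection with the $\Aut(H)$-conjugacy classes of such pairs
$(\theta,e)$.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|l|}
\hline
$m$ & $H$ & $X_e\subset\A^2_B$\\
\hline
$2$ & ${}^2A_r$, $r\ge2$ & $y^2=x^{r+1}+p_2x^{r-1}+\dots+p_{r+1}$\\
$2$ & $B_r$, $r\ge2$ & $y^2=x^{2r}+p_2x^{2r-2}+\dots+p_{2r-2}x^2+p_{2r}$\\
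$2$ & $C_r$, $r\ge3$ & $xy^2=x^r+p_2x^{r-1}+p_4x^{r-2}+\dots+p_{2r}$\\
$2$ & $C_r$, $r\ge3$ & $y^2=x^r+p_2x^{r-1}+p_4x^{r-2}+\dots+p_{2r}$\\
$2$ & $D_r$, $r\ge4$ even & $y(xy+p_r')=x^{r-1}+p_2x^{r-2}+p_4x^{r-3}+\dots+p_{2r-2}$\\
$2$ & ${}^2D_r$, $r\ge5$ odd & $y(xy+p_r')=x^{r-1}+p_2x^{r-2}+p_4x^{r-3}+\dots+p_{2r-2}$\\
$2$ & ${}^2E_6$ & $y^3=x^4+(p_2x^2+p_5x+p_8)y+p_6x^2+p_9x+p_{12}$\\
$2$ & $E_7$ & $y^3=x^3y+p_{10}x^2+x(p_2y^2+p_8y+p_{14})+p_6y^2+p_{12}y+p_{18}$\\
$2$ & $E_8$ & $y^3=x^5+(p_2x^3+p_8x^2+p_{14}x+p_{20})y+p_{12}x^3+p_{18}x^2+p_{24}x+p_{30}$\\
$2$ & $F_4$ & $y^3=x^4+(p_2x^2+p_8)y+p_6x^2+p_{12}$\\
$2$ & $F_4$ & $y^2=x^3+p_8x+p_{12}$\\
$2$ & $G_2$ & $x^3+y^3+p_2xy+p_6=0$\\
$2$ & $G_2$ & $y^2=x^3+p_2x^2+p_6$\\
\hline
$3$ & ${}^3D_4$ & $y^2=x^3+p_4x+p_6$\\
$3$ & $E_6$ & $y^2=x^4+p_6x^2+p_9x+p_{12}$\\
$3$ & $E_8$ & $y^2=x^5+p_{12}x^3+p_{18}x^2+p_{24}x+p_{30}$\\
$3$ & $F_4$ & $y^2=x^4+p_6x^2+p_{12}$\\
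$3$ & $G_2$ & $y^2=x^3+p_6$\\
\hline
$4$ & ${}^2E_6$ & $y^2=x^3+p_8x+p_{12}$\\
$4$ & $F_4$ & $y^2=x^3+p_8x+p_{12}$\\
\hline
$5$ & $E_8$ & $y^2=x^3+p_{20}x+p_{30}$\\
\hline
$r+1$ & $A_r$, $r\ge2$ & $xy=p_{r+1}$\\
$2r/n$, $n\mid r$ & $B_r$, $r\ge2$ & $xy=p_{2r}$\\
\hline
\end{tabular}
\caption{The subregular curves}\label{tab:curves}
\end{table}

\begin{remark}[Reading Table \ref{tab:curves}]
A left superscript records the order of $\theta$ in $\Out(H)$ when this is not $1$. The
coordinates on $B$ are indexed by their degrees. They are those visible in the equation,
together with $p_2,p_6$ in the second $F_4$ line and $p_m,p_{2m},\dots,p_{2r-m}$ in the last
line. The table in \cite{LR} also displays $G$ up to isogeny, $V$ and the generic
stabilizer. These data do not involve $e$. They are determined by $m$ and the class of
$\theta$ in $\Out(H)$ \cite[Theorem 2.2]{Pan} and are read off from the tables and Kac
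diagrams of \cite[\S7]{RLYG}, so we do not repeat them.
\end{remark}

\begin{remark}[A correction]
The first $G_2$ family is printed in \cite{LR} as $xy^2=x^3+p_2x^2+p_6$. Its fiber over
$(1,0)$ is a conic together with a tangent line. No such fiber occurs in our family. For
$p_2=0$ the only singular fiber is $x^3+y^3=0$. For $p_2\neq0$ the Hessian determinant at a
singular point is $-p_2^2$ or $3p_2^2$, so every singularity is a node. The slip concerns
only the table, since the proof in \cite[\S4.2]{LR} arrives at the same family of surfaces
as we use. After a change of coordinates the correct equation reads
$xy^2=x(x+p_2)^2+p_6$.
\end{remark}

Our method is to fix the triple $(e,h,f)$ and let $\theta$ vary. The automorphisms for which
the triple is normal form a coset of its centralizer $C\subset\Aut(H)$. This is a very
small group, and it acts by explicit matrices on Slodowy's family of surfaces in $\A^3$
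(Proposition \ref{prop:symmetries}). Stability and relative dimension $1$ turn out to be
\emph{equivalent} to two conditions on eigenvalues, the first of which says that the
induced map of $\A^3$ is a reflection (Proposition \ref{prop:criterion}). Each reflection
passing this test comes with its own grading, so there is no separate existence problem.

\begin{example}
In type $E_8$ the group $C$ is trivial, so for each $m$ there is one candidate. It acts on
the singularity $z^2+y^3=x^5$ by $(\zeta^6x,\zeta^{10}y,\zeta^{15}z)$, where $\zeta$ has
order $m$. This is a reflection exactly when $m=2,3,5$. The mirrors $z=0$, $y=0$, $x=0$ cut
out the three $E_8$ families in Table \ref{tab:curves}.
\end{example}

\begin{remark}[Earlier work]
As in \cite{LR}, the main external input is the theorem of Brieskorn and Slodowy on the
ungraded slice. The description of $X_e$ as a fixed locus comes from \cite{Tho,RT,LR}. The
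necessity of our two conditions is contained in \cite[\S4.1]{LR}; we reprove it directly,
and the new point is their sufficiency. Comparing gradings through the centralizer of a
triple is a device of Antonyan and Panyushev, who used it for regular and semiregular
nilpotents \cite[Theorem 2.3]{Pan}. Lemma \ref{lem:count} and our identification of $B$
adapt arguments from \cite[Proposition 2.1 and Theorem 3.5]{Pan}. Reflection symmetries of
singularities were studied for other purposes by Goryunov \cite{Gor}.
\end{remark}

\subsection{Organization}

Section \ref{sec:graded} states the general facts we need and proves a dimension formula.
Section \ref{sec:slice} recalls the subregular slice and computes the action of $C$ on it.
Section \ref{sec:curves} proves the criterion and deduces Theorem \ref{thm:main}. No result
of \cite{LR} or \cite{Tho} is used.

\subsection{Notation}

\begin{itemize}
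\item $H$ has rank $r$ and Coxeter number $d$. We assume $r\ge2$ and $m\ge2$, since
otherwise there is no nonzero subregular nilpotent or no stable vector.
\item We fix a primitive $m$th root of unity $\zeta$ and a square root $\xi$ of $\zeta$. A
$\mu_m$-action is then an element $\theta\in\Aut(H)=\Aut(\h)$ with $\theta^m=1$, and $\h_i$
is its $\zeta^i$-eigenspace. We put $\g=\h_0$.
\item $p\colon\h\to P=\h\GIT H$ is the adjoint quotient. The ring $k[P]$ is polynomial on
$r$ homogeneous generators. One has degree $d$ and the others have smaller degree.
\end{itemize}

\section{Graded Lie algebras}\label{sec:graded}

\subsection{Basic properties}

We use the following standard results.

\begin{proposition}\label{prop:vinberg}
Let $\theta$ be a $\mu_m$-action on $H$.
\begin{enumerate}
\item A nonzero nilpotent $e\in V$ lies in a normal triple, unique up to
$Z_G(e)$-conjugacy \cite[\S2]{Vin79}.
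\item $k[V]^G$ is a polynomial ring on homogeneous generators, and nilpotent elements of
$V$ map to $0\in B$ \cite{Vin76}.
\item A vector $v\in V$ is stable if and only if it is regular semisimple and $\z_\g(v)=0$
\cite[Lemma 13]{RLYG}.
\end{enumerate}
\end{proposition}

If $\theta$ is stable, then the general fiber of $V\to B$ is a stable orbit, so
$\dim B=\dim V-\dim G$.

\begin{proposition}[Kostant]\label{prop:kostant}
\leavevmode
\begin{enumerate}
\item An element $v\in\h$ is regular if and only if the differential of $p$ at $v$ is
surjective \cite{Kos63}.
\item A fiber of $p$ containing a regular semisimple element is a single orbit
\cite{Kos63}.
\item If the generators of $k[P]$ of degree less than $d$ vanish at $v$ and the one of
degree $d$ does not, then $v$ is regular semisimple \cite[\S9]{Kos59}.
\end{enumerate}
\end{proposition}

\subsection{Centralizers}

Given a $\mu_m$-action $\theta$, put $\sigma=\zeta\theta^{-1}\in\GL(\h)$. Its fixed space is
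$V$ and its $\zeta$-eigenspace is $\g$. It acts on $P$ compatibly with $p$, and this action
is linear for a suitable choice of generators of $k[P]$. In particular $p$ maps $V$ to the
affine space $P^\sigma$. If $\sigma$ acts linearly on $M$, we write $[M]_\eta$ for the
multiplicity of the eigenvalue $\eta$.

\begin{lemma}\label{lem:count}
For $v\in V$, the space $N_v=\h/[\h,v]$ satisfies
\[
[N_v]_\zeta=\dim\z_\g(v),\qquad [N_v]_1-[N_v]_\zeta=\dim V-\dim G.
\]
If $v$ is regular, then $N_v\simeq P$ as representations of $\sigma$.
\end{lemma}

\begin{proof}
The $\zeta$-eigenspace of $N_v$ is $\g/[\h_{-1},v]$, which is dual to $\z_\g(v)$ under the
Killing form. The fixed space is $V/[\g,v]$, of dimension $\dim V-\dim G+\dim\z_\g(v)$. If
$v$ is regular, then $\dim N_v=r$, and the differential of $p$ gives an equivariant
surjection $N_v\to T_{p(v)}P=P$.
\end{proof}

\section{The subregular slice}\label{sec:slice}

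No grading appears in this section. Fix an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e$
subregular; all such triples are $H$-conjugate. Let $C\subset\Aut(H)$ be its centralizer, a
reductive group, and let $\lambda\colon\Gm\to H$ be the cocharacter with derivative $h$.

\subsection{Families of surfaces}

Let $S=e+\z_\h(f)$, and let $S_0$ be the fiber of $p\colon S\to P$ over $0$. The group $C$
acts on $S$ and commutes with the $\Gm$-action $\rho(t)=t^2\Ad\lambda(t)^{-1}$. We say that
a function $\phi$ has \emph{weight} $w$ if $\phi\circ\rho(t)=t^{2w}\phi$, so that an
invariant polynomial of degree $i$ has weight $i$.

Let $U=\A^3$, with coordinates $x,y,z$. For each equation in Table \ref{tab:surfaces}, write
the right side minus the left side as
\[
F=F_0(x,y,z)+\sum_i p_i\,g_i(x,y,z),
\]
where the sum includes $p_r'$ in type $D$. The polynomial $F_0$ is irreducible of weight
$d$, and its only critical point is the origin. The weights of $x,y,z$ add up to $d+1$. The
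$g_i$ are monomials up to sign, with $g_d=1$, and they are linearly independent modulo the
ideal $J=(\partial_xF_0,\partial_yF_0,\partial_zF_0)$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Type & Equation & Weights of $x,y,z$\\
\hline
$A_r$ & $yz=x^{r+1}+p_2x^{r-1}+p_3x^{r-2}+\dots+p_{r+1}$ & $1,\ d/2,\ d/2$\\
$B_r$ & $yz=x^{2r}+p_2x^{2r-2}+p_4x^{2r-4}+\dots+p_{2r}$ & $1,\ d/2,\ d/2$\\
$C_r$, $r\ge3$ & $z^2+xy^2=x^r+p_2x^{r-1}+p_4x^{r-2}+\dots+p_{2r}$ & $2,\ r-1,\ r$\\
$D_r$, $r\ge5$ & $z^2+xy^2+p_r'y=x^{r-1}+p_2x^{r-2}+p_4x^{r-3}+\dots+p_{2r-2}$ & $2,\ r-2,\ r-1$\\
$D_4$ & $z^2=x^3+y^3+p_2xy+p_4x+p_4'y+p_6$ & $2,\ 2,\ 3$\\
$G_2$ & $z^2=x^3+y^3+p_2xy+p_6$ & $2,\ 2,\ 3$\\
$E_6$ & $z^2+y^3=x^4+(p_2x^2+p_5x+p_8)y+p_6x^2+p_9x+p_{12}$ & $3,\ 4,\ 6$\\
$F_4$ & $z^2+y^3=x^4+(p_2x^2+p_8)y+p_6x^2+p_{12}$ & $3,\ 4,\ 6$\\
$E_7$ & $z^2+y^3=x^3y+p_{10}x^2+x(p_2y^2+p_8y+p_{14})+p_6y^2+p_{12}y+p_{18}$ & $4,\ 6,\ 9$\\
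$E_8$ & $z^2+y^3=x^5+(p_2x^3+p_8x^2+p_{14}x+p_{20})y+p_{12}x^3+p_{18}x^2+p_{24}x+p_{30}$ & $6,\ 10,\ 15$\\
\hline
\end{tabular}
\caption{The subregular surfaces}\label{tab:surfaces}
\end{table}

We denote a linear map of $U$ by the image of $(x,y,z)$, and define $\Gamma\subset\GL(U)$ as
follows.
\begin{itemize}
\item Types $A_r$, $B_r$: $\Gamma$ consists of $t_a=(x,ay,a^{-1}z)$ and
$s_a=(-x,az,(-1)^da^{-1}y)$ for $a\in k^\times$.
\item Types $C_r$ and $D_r$ (other than $D_4$): $\Gamma=\{1,\gamma\}$ with
$\gamma=(x,-y,-z)$.
\item Types $D_4$, $G_2$: $\Gamma\simeq S_3$ is generated by
$\delta=(\omega x,\omega^2y,z)$ and $\tau=(y,x,-z)$, where $\omega$ is a primitive cube root
of unity.
\item Types $E_6$, $F_4$: $\Gamma=\{1,\gamma\}$ with $\gamma=(-x,y,-z)$.
\item Types $E_7$, $E_8$: $\Gamma=\{1\}$.
\end{itemize}
Every $c\in\Gamma$ preserves the weights and the span of the $g_i$, and
$F_0\circ c=\det(c)F_0$. Hence there is a unique linear action of $\Gamma$ on the $p_i$ for
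which
\begin{equation}\label{eq:det}
F\circ c=\det(c|_U)\,F .
\end{equation}

\begin{theorem}[Brieskorn \cite{Bri}, Slodowy {\cite[\S\S7.4, 7.5, 8.3, 8.4, 8.7]{Slo}}]
\label{thm:slodowy}
The slice $S$ meets every $H$-orbit transversally. There are homogeneous generators $p_i$
of $k[P]$, and functions $x,y,z$ on $S$ of the weights in Table \ref{tab:surfaces}, which
identify $S$ with $\{F=0\}\subset U\times P$. In types $C_r$, $F_4$ and $G_2$ they can be
chosen so that the action of $C$ on $S$ identifies $C$ with $\Gamma$.
\end{theorem}

This is the usual statement that $S\to P$ is the $\Gm$-equivariant semiuniversal deformation
of a simple singularity, with its symmetry group in the non-simply laced types. The
identification is polynomial because all weights are positive. In type $D_4$ the equation of
row $D_r$ with $r=4$ is another model of the same deformation. We use that model only once,
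in \S\ref{subsec:classification}.

By transversality and Proposition \ref{prop:kostant}(1), the non-regular elements of $S$ form
the set
\[
Z=\{F=\partial_xF=\partial_yF=\partial_zF=0\}.
\]
Since $Z\cap S_0=\{e\}$ and the weights are positive, the graded Nakayama lemma shows that
$Z\to P$ is finite.

\subsection{Symmetries of the slice}

Since $\h$ is spanned by the images of $\z_\h(f)$ under powers of $\operatorname{ad}e$, the
set $S$ generates the Lie algebra $\h$. Therefore
\begin{equation}\label{eq:faithful}
\text{an automorphism of $\h$ that fixes $S$ pointwise is trivial.}
\end{equation}

\begin{proposition}\label{prop:symmetries}
In every type, the coordinates of Theorem \ref{thm:slodowy} can be chosen so that the action
on $S$ identifies $C$ with $\Gamma$. If $H$ is simply laced, then $C/C^\circ\simeq\Out(H)$.
\end{proposition}

\begin{proof}
We may assume that $H$ has type $A$, $B$, $D$ or $E$. By \eqref{eq:faithful}, both $C$ and
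$\Gamma$ lie in the linear algebraic group of graded automorphisms of $k[S]$ that preserve
$k[P]$. Let $K$ be the normal subgroup of that group which acts trivially on $S_0$.

\emph{Step 1: $K$ is unipotent.} Lift $a\in K$ to a graded endomorphism of $k[U\times P]$
preserving $k[P]$, and let $\m$ be the ideal generated by the $p_i$. As $x,y,z$ have weights
less than $d$, they are fixed by $a$ modulo $\m$. Now $a(F)$ is a scalar multiple of $F$,
and reduction modulo $\m$ gives $a(F)=F$. Taylor expansion of this identity gives
\[
\sum_i\bigl(a(p_i)-p_i\bigr)g_i\equiv0\pmod{J+\m^2}.
\]
The $g_i$ are independent modulo $J$, so $a(p_i)\equiv p_i\pmod{\m^2}$. Thus $a$ acts
trivially on every $\m^j/\m^{j+1}$, and is unipotent.

\emph{Step 2: $C$ and $\Gamma$ have the same image in $\Aut(S_0)$.} Both groups are
reductive, so by Step 1 they act faithfully on $S_0$. By Klein's description of the simple
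singularities \cite[\S6.1]{Slo}, we have $S_0=\A^2/\Pi$ for a finite subgroup
$\Pi\subset\SL_2$, with $\rho$ induced by scalar multiplication. An automorphism of $S_0$
commuting with $\rho$ lifts to the universal cover $\A^2\setminus\{0\}$ of
$S_0\setminus\{e\}$. The lift normalizes $\Pi$ and commutes with the connected group of
scalars, so it is linear. (This argument is classical; see also \cite[\S3]{Hu}.)

Each of our two groups preserves a nowhere vanishing $2$-form on $S_0\setminus\{e\}$. For
$\Gamma$ it is the residue of $dx\wedge dy\wedge dz/F_0$. For $C$ it is the restriction of
the Kirillov--Kostant form of the regular nilpotent orbit, since a Slodowy slice meets each
orbit in a symplectic submanifold \cite[\S3.1]{GG}. Any such form pulls back to a constant
form on $\A^2\setminus\{0\}$, so the lifts have determinant $1$. Hence $C$ and $\Gamma$ both
embed in $N_{\SL_2}(\Pi)/\Pi$. The normalizers of the finite subgroups of $\SL_2$ are well
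known:
\[
\begin{array}{c|l|l}
\text{Type} & \Pi & N_{\SL_2}(\Pi)/\Pi\\ \hline
A_r,\ B_r & \text{cyclic of order } d\ge3 & \text{dimension $1$, two components}\\
D_4 & \text{quaternion} & \text{order }6\\
D_r\ (r\ge5),\ E_6 & \text{binary dihedral, tetrahedral} & \text{order }2\\
E_7,\ E_8 & \text{binary octahedral, icosahedral} & \text{trivial}
\end{array}
\]
So $\Gamma$ is the whole of $N_{\SL_2}(\Pi)/\Pi$. The map $C\to\Out(H)$ is onto, because all
subregular triples are $H$-conjugate. In types $D$ and $E$ this already forces $C$ to be the
whole group. In types $A_r$ and $B_r$ the Jordan type of $e$ is $(r,1)$ or $(2r-1,1,1)$, so
$C\cap H$ is $\Gm$ or $\mathrm O_2$. In both cases $C$ has dimension $1$ and two components,
and is again the whole group. The same count gives the last claim of the proposition.

\emph{Step 3.} By Step 2, $C$ and $\Gamma$ are reductive complements to the unipotent
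radical $K$ of the group $KC=K\Gamma$. In characteristic zero any two such complements are
conjugate under $K$ \cite{Mos}. Transporting the coordinates by a conjugating element
completes the proof.
\end{proof}

From now on we use these coordinates and write $C=\Gamma$.

\section{Subregular curves}\label{sec:curves}

\subsection{Gradings and reflections}

The automorphisms of $\h$ sending $(e,h,f)$ to $(\zeta e,h,\zeta^{-1}f)$ are exactly the
elements
\[
\theta_c=\Ad\lambda(\xi)\,c^{-1},\qquad c\in C .
\]
By Proposition \ref{prop:vinberg}(1), a pair consisting of a $\mu_m$-action and a subregular
nilpotent in $\h_1$ is conjugate to some $(\theta_c,e)$. By the uniqueness statement there,
its $\Aut(H)$-conjugacy class determines $c$ up to conjugacy in $C$, and conversely. Call
$c$ \emph{admissible} if $\theta_c$ is a stable $\mu_m$-action and $X_e\to B$ has relative
dimension $1$. Our task is to list the admissible conjugacy classes.

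For any $c\in C$, the map $\sigma=\zeta\theta_c^{-1}=\rho(\xi)c$ preserves $S$, with fixed
locus $X_e$. It is the restriction of a linear map of $U\times P$ preserving both factors.
Since the weights of $x,y,z$ add up to $d+1$, equation \eqref{eq:det} gives
\begin{equation}\label{eq:chi}
F\circ\sigma=\chi F,\qquad p_d\circ\sigma=\chi\,p_d,\qquad
\text{where }\chi=\zeta^{-1}\det(\sigma|_U).
\end{equation}

\begin{proposition}\label{prop:criterion}
An element $c\in C$ is admissible if and only if
\begin{enumerate}
\item[\textup{(a)}] the eigenvalues of $\sigma$ on $U$ are $1,1,\zeta$, and
\item[\textup{(b)}] $\zeta$ is not an eigenvalue of $\sigma$ on $P$.
\end{enumerate}
In that case $B=P^\sigma$, and $X_e$ is the hypersurface $F=0$ in $U^\sigma\times P^\sigma$.
\end{proposition}

\begin{proof}
Suppose that $c$ is admissible, and let $v\in V$ be stable. By Proposition
\ref{prop:vinberg}(3) and Lemma \ref{lem:count},
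\[
[P]_\zeta=0,\qquad [P]_1=\dim V-\dim G=\dim B .
\]
This gives (b), and hence $\chi\ne\zeta$. Next, $\h=[\h,e]\oplus\z_\h(f)$, so
$N_e\simeq T_eS$ and $G\cdot X_e$ is dense in $V$. Thus $X_e\to B$ is dominant and
$[T_eS]_1=\dim X_e=\dim B+1$. Lemma \ref{lem:count} then gives $[T_eS]_\zeta=1$. The linear
part of $F$ is $p_d$, so $T_eS$ is the hyperplane $p_d=0$ in $U\times P$. Comparing
multiplicities, we find
\[
[U]_\zeta=1,\qquad
[U]_1=\begin{cases}2&\text{if }\chi=1,\\ 1&\text{if }\chi\neq1.\end{cases}
\]

To prove (a), suppose that $\chi\ne1$. Choose coordinates $u_1,u_2,u_3$ on $U$ that
diagonalize $\sigma$, the first two with eigenvalues $1$ and $\zeta$. Then $\sigma$
multiplies $\partial F/\partial u_1$ by $\chi\ne1$ and $\partial F/\partial u_2$ by
$\chi/\zeta\ne1$, so both functions vanish on $X_e$. The set $Z\cap X_e$, which contains
$e$, is therefore cut out in $X_e$ by the single equation $\partial F/\partial u_3=0$. Its
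dimension is at least $\dim X_e-1=\dim P^\sigma$. Being finite over $P^\sigma$, it maps onto
$P^\sigma$. So the fiber of $p$ through $v$ contains a non-regular element, contrary to
Proposition \ref{prop:kostant}(2).

Conversely, assume (a) and (b). Then $\chi=1$ by \eqref{eq:chi}. The map $\sigma^m$ fixes
$x,y,z$ and $F$, hence also every $p_i$. So $\theta_c^m=1$ by \eqref{eq:faithful}. For $u$
in the plane $U^\sigma$, let $v_u\in S$ be the point above $u$ at which $p_d=-F_0(u)$ and the
other $p_i$ vanish. It is fixed by $\sigma$, so it lies in $V$. The irreducible polynomial
$F_0$ does not vanish identically on a plane, so there are nonzero $u,u'\in U^\sigma$ with
$F_0(u)\ne0$ and $F_0(u')=0$.

The element $v_u$ is regular semisimple by Proposition \ref{prop:kostant}(3). By Lemma
\ref{lem:count} and (b) we have $\z_\g(v_u)=0$. Hence $\theta_c$ is stable, and the same
lemma gives $\dim P^\sigma=\dim V-\dim G=\dim B$.

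The element $v_{u'}$ lies in $S_0\setminus\{e\}$, so it is regular nilpotent. The
differential of $p$ at $v_{u'}$ is surjective, and remains so on $\sigma$-fixed vectors. As
$V\to P^\sigma$ factors through $B$, and $v_{u'}$ maps to $0\in B$, the differential of
$B\to P^\sigma$ at $0$ is surjective. This is a graded map between positively graded affine
spaces of equal dimension, so it is an isomorphism. Finally, $X_e=S^\sigma$ is the
hypersurface $F=0$ in $U^\sigma\times P^\sigma$. Each fiber is a plane curve, because the
part of highest weight of its equation is $F_0|_{U^\sigma}\ne0$.
\end{proof}

\subsection{Classification of subregular curves}\label{subsec:classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We find the classes $c\in\Gamma$ for which $\sigma=\rho(\xi)c$ satisfies (a) and (b). The map
$\rho(\xi)$ multiplies a coordinate of weight $w$ by $\xi^{2w}$. The order of $\theta_c$ in
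$\Out(H)$ is that of $c$, which is given by Proposition \ref{prop:symmetries}.

\medskip\noindent\emph{Case 1: $c$ is not diagonal.}
Then $\sigma$ interchanges two coordinate axes, so two of its eigenvalues have sum zero. By
(a), $m=2$.

In types $A_r$ and $B_r$ we have $c=s_a$, and these elements form one conjugacy class. Here
$\sigma=(x,bz,b^{-1}y)$ with $b=\xi^da$. This is a reflection fixing $x$ and $yz$, hence all
the $p_i$, so the class is admissible. Setting $y=bz$ and rescaling gives the first two
lines of Table \ref{tab:curves}.

In types $D_4$ and $G_2$ we may take $c=\tau$, so that $\sigma=(y,x,z)$. In type $D_4$ this
map interchanges $p_4$ and $p_4'$, and (b) fails. In type $G_2$ it fixes $p_2$ and $p_6$.
Setting $y=x$ gives $z^2=2x^3+p_2x^2+p_6$, which is the second $G_2$ line after rescaling.

\medskip\noindent\emph{Case 2: $c$ is diagonal.}
Condition (a) now says that $\sigma$ multiplies one coordinate $u\in\{x,y,z\}$ by $\zeta$ and
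fixes the other two. By \eqref{eq:chi}, $\sigma$ then fixes $F$. So $m$ divides every
exponent of $u$ in $F_0$, and $\sigma$ multiplies $p_i$ by $\zeta^{-j}$, where $j$ is the
exponent of $u$ in $g_i$. Condition (b) becomes:
\begin{equation}\label{eq:b}
\text{no $g_i$ contains $u$ to an exponent $j\equiv-1\pmod m$.}
\end{equation}
The family of curves is obtained by setting $u=0$, and the coordinates on $B$ are the $p_i$
with $j\equiv0\pmod m$.

In types $A_r$ and $B_r$ we have $c=t_a$ and $\sigma=(\zeta x,\xi^day,\xi^da^{-1}z)$. So (a)
holds exactly when $m\mid d$ and $a=\xi^d$, and then $u=x$. In type $A_r$ the exponents $j$
are $0,1,\dots,d-2$, and \eqref{eq:b} means $m=d$. In type $B_r$ they are $0,2,\dots,d-2$,
and \eqref{eq:b} means that $m$ is even. The curve is $yz=p_d$. This gives the last two
lines of Table \ref{tab:curves}.

For the other types, Table \ref{tab:reflections} lists all pairs $(u,m)$ such that $m$
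divides every exponent of $u$ in $F_0$. Each pair determines $\sigma$, and hence
$c=\rho(\xi)^{-1}\sigma$, which in every case lies in $\Gamma$. (We take $\omega=\zeta$ when
$m=3$.) The last column shows a term of $F$ violating \eqref{eq:b}, if there is one.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|c|l|}
\hline
Type & $u$ & $m$ & $\rho(\xi)$ & $c$ & Excluded by\\
\hline
$C_r$ & $z$ & $2$ & $(x,(-1)^{r-1}y,(-1)^rz)$ & $\gamma^{r-1}$ & \\
 & $y$ & $2$ & $(x,(-1)^{r-1}y,(-1)^rz)$ & $\gamma^{r}$ & \\
\hline
$D_r$, $r\ge5$ & $z$ & $2$ & $(x,(-1)^ry,(-1)^{r-1}z)$ & $\gamma^{r}$ & \\
 & $y$ & $2$ & $(x,(-1)^ry,(-1)^{r-1}z)$ & $\gamma^{r-1}$ & $p_r'y$\\
\hline
$D_4$, $G_2$ & $z$ & $2$ & $(x,y,-z)$ & $1$ & \\
 & $y$ & $3$ & $(\zeta^2x,\zeta^2y,z)$ & $\delta$ & \\
 & $x$ & $3$ & $(\zeta^2x,\zeta^2y,z)$ & $\delta^{-1}$ & \\
\hline
$E_6$, $F_4$ & $z$ & $2$ & $(-x,y,z)$ & $\gamma$ & \\
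 & $y$ & $3$ & $(x,\zeta y,z)$ & $1$ & \\
 & $x$ & $2$ & $(-x,y,z)$ & $1$ & $p_9x$, in type $E_6$ only\\
 & $x$ & $4$ & $(-\zeta x,y,-z)$ & $\gamma$ & \\
\hline
$E_7$ & $z$ & $2$ & $(x,y,-z)$ & $1$ & \\
 & $x$ & $3$ & $(\zeta x,y,z)$ & $1$ & $p_{10}x^2$\\
\hline
$E_8$ & $z$ & $2$ & $(x,y,-z)$ & $1$ & \\
 & $y$ & $3$ & $(x,\zeta y,z)$ & $1$ & \\
 & $x$ & $5$ & $(\zeta x,y,z)$ & $1$ & \\
\hline
\end{tabular}
\caption{Diagonal reflections outside types $A$ and $B$}\label{tab:reflections}
\end{table}

For fixed $H$ and $m$, the only conjugate entries are $\delta$ and $\delta^{-1}$. For each
class that is not excluded, set $u=0$ in Table \ref{tab:surfaces}. Up to renaming the
variables and changing signs, the results are exactly the remaining lines of Table
\ref{tab:curves}, each obtained once. The one case needing comment is $D_4$ with $m=2$. There
$c=1$, so $\sigma=\rho(\xi)$ equals $(x,y,-z)$ in either model of the $D_4$ family, and we use
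the model given by row $D_r$ with $r=4$.

The admissible classes are therefore in bijection with the lines of Table \ref{tab:curves},
which proves the theorem.
\end{proof}

\begin{thebibliography}{RLYG12}

\bibitem[Bri71]{Bri} E.~Brieskorn, \emph{Singular elements of semi-simple algebraic groups},
Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2, 1971, 279--284.

\bibitem[GG02]{GG} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices},
Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem[Gor99]{Gor} V.~V.~Goryunov, \emph{Unitary reflection groups associated with
singularities of functions with cyclic symmetry}, Russian Math. Surveys \textbf{54} (1999),
873--893.

\bibitem[Hu25]{Hu} M.~Hu, \emph{On certain Lagrangian subvarieties in minimal resolutions of
Kleinian singularities}, arXiv:2504.08717.

\bibitem[Kos59]{Kos59} B.~Kostant, \emph{The principal three-dimensional subgroup and the
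Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[Kos63]{Kos63} B.~Kostant, \emph{Lie group representations on polynomial rings},
Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[LR25]{LR} J.~Laga and B.~Romano, \emph{Families of curves in Vinberg
representations}, arXiv:2508.09607.

\bibitem[Mos56]{Mos} G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic groups},
Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem[Pan05]{Pan} D.~I.~Panyushev, \emph{On invariant theory of $\theta$-groups},
J. Algebra \textbf{283} (2005), 655--670.

\bibitem[RLYG12]{RLYG} M.~Reeder, P.~Levy, J.-K.~Yu and B.~H.~Gross, \emph{Gradings of
positive rank on simple Lie algebras}, Transform. Groups \textbf{17} (2012), 1123--1190.

\bibitem[RT21]{RT} B.~Romano and J.~A.~Thorne, \emph{$E_8$ and the average size of the
$3$-Selmer group of the Jacobian of a pointed genus-$2$ curve}, Proc. Lond. Math. Soc.
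\textbf{122} (2021), 678--723.

\bibitem[Slo80]{Slo} P.~Slodowy, \emph{Simple singularities and simple algebraic groups},
Lecture Notes in Mathematics 815, Springer, 1980.

\bibitem[Tho13]{Tho} J.~A.~Thorne, \emph{Vinberg's representations and arithmetic invariant
theory}, Algebra Number Theory \textbf{7} (2013), 2331--2368.

\bibitem[Vin76]{Vin76} E.~B.~Vinberg, \emph{The Weyl group of a graded Lie algebra},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976), 488--526.

\bibitem[Vin79]{Vin79} E.~B.~Vinberg, \emph{Classification of homogeneous nilpotent elements
of a semisimple graded Lie algebra}, Trudy Sem. Vektor. Tenzor. Anal. \textbf{19} (1979),
155--177.

\end{thebibliography}

\end{document}
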